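\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LH}{\mathrm{LH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\LC}{\mathbf{LCPAb}}
\newcommand{\CG}{\mathbf{LCPAb}_{\mathrm{cg}}}
\newcommand{\FLC}{\mathbf{FLCPAb}}
\newcommand{\Lie}{\mathbf{LieAb}}
\newcommand{\TD}{\mathbf{TDLCPAb}}
\newcommand{\Tor}{\mathbf{TorLCPAb}}
\newcommand{\TorF}{\mathbf{TorFLCPAb}}

\begin{document}

\title[Injectives in left hearts]{An elementary approach to injectives in
left hearts of locally compact groups}
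\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lupini's classification of injective objects in the
left hearts of the category $\LC$ of locally compact Polish abelian groups
and of its natural subcategories. Every object of such a heart is a quotient
of a locally compact group by a countable group, and morphisms into the
quotient lift locally. Given this, a countability argument settles the
categories that contain the real line, and a diagonal argument settles those
of totally disconnected groups. In particular, we recover the absence of
nonzero injectives in seven left hearts, the description of the injectives
among totally disconnected groups, topological torsion groups, and
topological torsion groups of finite ranks, and the description of the
injectives in the left heart of the last category. The proof uses no
$\Ext$ groups and no descriptive set theory.
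\end{abstract}

\maketitle

\section{Introduction}

Homological algebra for locally compact abelian groups goes back to
Moskowitz \cite{Moskowitz}, who determined the injective and projective
groups, and to Fulp--Griffith \cite{FG}, who studied extensions. These groups
do not form an abelian category, since an injective continuous homomorphism
can fail to have closed image. They do form a \emph{quasi-abelian} category,
and Schneiders \cite{Schneiders} embeds any such category $\A$ in an abelian
category $\LH(\A)$, its \emph{left heart}, where the missing quotients exist.
Hoffmann--Spitzweck \cite{HS} used this framework to derive the functor
$\Hom$. Concrete descriptions of left hearts were later given by Lupini
\cite{LupiniHeart} for Polish abelian groups and by Braunling--Ren \cite{BR}
for locally compact abelian groups. Injectives in larger categories of
topological groups are studied by Boggi--Corob Cook \cite{BC} and by
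Casarosa--Codenotti--Lupini \cite{CCL}.

One might hope that passing to the left heart supplies the injectives that
locally compact groups lack. The main theorem of \cite{Lupini} shows that the
opposite happens. There is no nonzero injective in the left heart of the
locally compact Polish abelian groups. The same holds if one restricts to
compactly generated groups, groups of finite ranks, Lie groups, totally
disconnected groups, topological torsion groups, or topological $p$-groups.
For topological torsion groups of finite ranks, the injectives of the left
heart are the finite sums of groups $\Z(p^{\infty})$ and $\Q_p$. The theorem
also identifies the injectives in three of the underlying categories of
groups.

The proof in \cite{Lupini}, which is the only one known to us, relies on the
derived functor of $\Hom$ and on the Borel-definable description of
morphisms. It establishes a series of criteria for the countability of $\Ext$
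groups, using basic subgroups and the solution of Whitehead's problem for
countable groups. It then classifies the objects of the heart that are
injective relative to genuine groups. A dimension count in universal covers
and an analysis of reduced products complete the argument.

In this paper we prove the whole theorem, stated below as Theorem
\ref{Theorem:main}, directly from the extension property that defines
injectivity. We write an injective object as $G/N$ with $N$ countable. If
$\R$ belongs to the category, then extending maps from $\Z+\alpha\Z$ to $\R$,
for an irrational $\alpha$, shows that every character of $G$ has countable
range. This forces $G=N$. If the groups in the category are totally
disconnected, then a compact open subgroup of $G$ is locally a retract of
every compact group of the category that contains it. One embedding, chosen
to make small elements highly divisible, shows that this subgroup is finite
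or, in the case of finite ranks, that it involves finitely many primes. In
either case $N$ is closed, so the object is a genuine group and is easily
identified. We use only the formal properties of left hearts and the
classical structure theory recalled in Section \ref{Section:preliminaries}.
In particular, no result of \cite{Lupini} is used. The cocycle presentations
of $\Ext$ obtained there are separate results, which we do not revisit.

Several ingredients have earlier sources. The test maps
$\Z+\alpha\Z\to\R$ and $\bigoplus\Z/p_n\to\prod\Z/p_n$ are taken from
\cite[Section 6]{Lupini}. So are the step of dividing a presentation by a
compact subgroup and the device of enlarging cyclic factors, which is applied
there to reduced products. Local lifts of morphisms are obtained by Borel
methods in \cite[Section 4.3]{Lupini}; we get them from a pullback. Changes
of presentation in the left heart are studied systematically in \cite{BR},
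and we claim no novelty for Lemma \ref{Lemma:presentation}, whose inductive
step is the familiar passage from an irrational flow on a torus to a
transversal circle. The injectivity of $\Q_p$ among topological $p$-groups of
finite rank is noted in \cite[Section 2]{HS}, and its failure among
pro-discrete modules is shown in \cite{BC} by an embedding in a product of
discrete groups. The simplification comes from the proofs of Theorem
\ref{Theorem:real} and Proposition \ref{Proposition:compact}, which take the
place of the $\Ext$ computations and the relative classifications.

Throughout, groups are abelian, locally compact, and Polish, and
homomorphisms are continuous, unless they are called \emph{abstract}. Such a
group is discrete exactly when it is countable. Three sections follow this
introduction. Section \ref{Section:preliminaries} collects the background on
groups and left hearts. Section \ref{Section:lifts} proves one lemma on the
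objects of a left heart and one on its morphisms. Section
\ref{Section:injectives} states and proves the classification.

\section{Locally compact groups and left hearts}
\label{Section:preliminaries}

In this section we fix notation and list the results that we quote. Our
references are \cite{HR,Armacost} for groups and \cite{Schneiders} for left
hearts.

\subsection{Classes of locally compact groups}
\label{Subsection:classes}

Put $\T=\R/\Z$. We use four classical theorems
\cite[(5.29), (22.17), (24.30), (7.7)]{HR}:
\begin{itemize}
\item a surjective homomorphism is open;
\item the characters $G\to\T$ separate the points of $G$;
\item every group has an open subgroup $\R^n\oplus K$ with $K$ compact;
\item in a totally disconnected group, the compact open subgroups form a
neighborhood basis at zero.
\end{itemize}

A group $G$ is a \emph{topological torsion group} if $n!\,x\to0$ for all
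$x\in G$, and a \emph{topological $p$-group} if $p^nx\to0$ for all $x\in G$.
A topological torsion group $G$ is totally disconnected. By the
Braconnier--Vilenkin theorem \cite[Theorem 3.13]{Armacost}, it is the
restricted product of its \emph{$p$-components} $G_p=\{x:p^nx\to0\}$ with
respect to the subgroups $U_p$, for any compact open subgroup $U$. Each $G_p$
is a topological $\Z_p$-module, and homomorphisms restrict to $\Z_p$-linear
maps between $p$-components.

A group $G$ has \emph{finite ranks} if $\Hom(G,\R)$ and $\Hom(\R,G)$ are
finite-dimensional, and multiplication by each prime has finite kernel and
closed image of finite index. A topological torsion group $G$ has finite
ranks if and only if each $G_p$ is a finite direct sum of groups of the form
$\Z/p^k$, $\Z(p^{\infty})$, $\Z_p$, and $\Q_p$; see \cite[Lemma 2.8]{HS}.

With the notation of \cite{Lupini}, we consider the following categories:
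\begin{center}
\begin{tabular}{ll}
$\LC$ & all groups,\\
$\CG$ & compactly generated groups,\\
$\FLC$ & groups of finite ranks,\\
$\Lie$ & Lie groups,\\[3pt]
$\TD$ & totally disconnected groups,\\
$\Tor$ & topological torsion groups,\\
$\LC(p)$ & topological $p$-groups, for a fixed prime $p$,\\
$\TorF$ & topological torsion groups of finite ranks.
\end{tabular}
\end{center}
The first four contain $\R$, and the last four are contained in $\TD$. Each
is closed under finite direct sums, closed subgroups, and quotients by closed
subgroups, and is therefore quasi-abelian. (See
\cite[Theorem 2.6]{Moskowitz} for compactly generated groups and
\cite[Section 2]{HS} for finite ranks.) From now on, $\A$ denotes one of
these eight categories.

\subsection{Left hearts}

The following properties of the left heart are established in
\cite[Section 1.2]{Schneiders}, in particular in Corollary 1.2.28 and
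Proposition 1.2.29; see also \cite[Section 1]{HS}. In (2) we have used the
open mapping theorem to identify the kernel-cokernel pairs of $\A$.

\begin{proposition}[Schneiders]\label{Proposition:heart}
The category $\LH(\A)$ is abelian and contains $\A$ as a full additive
subcategory. Moreover:
\begin{enumerate}
\item every object of $\LH(\A)$ is a quotient of an object of $\A$, and every
subobject of an object of $\A$ is isomorphic to an object of $\A$;
\item a morphism of $\A$ is monic in $\LH(\A)$ if and only if it is
injective, and a sequence $0\to A'\to A\to A''\to0$ in $\A$ is exact in
$\LH(\A)$ if and only if it is an exact sequence of abstract groups.
\end{enumerate}
\end{proposition}

Thus every object of $\LH(\A)$ is the cokernel $G/N$ of an injective
homomorphism $N\to G$ in $\A$. We regard $N$ as a subgroup of $G$ that
carries its own, possibly finer, topology. If $N$ is closed in $G$, then
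$G/N$ is the usual quotient group, by (2).

\subsection{Injectives}

An object $J$ of $\A$ is \emph{injective in $\A$} if homomorphisms into $J$
extend along all closed embeddings in $\A$. Injectivity in $\LH(\A)$ has its
usual meaning. Both properties pass to direct summands and finite direct
sums. They are related by a standard criterion
\cite[Section 1.3]{Schneiders}, whose proof we include.

\begin{lemma}\label{Lemma:criterion}
An object $J$ of $\A$ is injective in $\LH(\A)$ if and only if homomorphisms
into $J$ extend along all injective homomorphisms in $\A$. In that case $J$
is also injective in $\A$.
\end{lemma}

\begin{proof}
Necessity follows from Proposition \ref{Proposition:heart}(2). For
sufficiency, we show that every monic $m:J\to Y$ in $\LH(\A)$ splits. Choose
an epic $e:B\to Y$ with $B$ in $\A$. The pullback $H$ of $m$ and $e$ comes
with a monic $i:H\to B$ and an epic $e':H\to J$, so we may take $H$ in $\A$.
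Choose $g:B\to J$ with $gi=e'$. Since $i$ identifies $\Ker(e')$ with
$\Ker(e)$, we have $g=re$ for some $r:Y\to J$. Then $rme'=rei=e'$, and hence
$rm=1_J$.
\end{proof}

\section{Discrete presentations and local lifts}
\label{Section:lifts}

In this section we translate extension problems in $\LH(\A)$ into statements
about homomorphisms of groups.

\subsection{Objects}

We begin by simplifying the denominator of a presentation.

\begin{lemma}\label{Lemma:presentation}
Every object of $\LH(\A)$ is isomorphic to one of the form $G/N$, where $G$
and $N$ are in $\A$ and $N$ is countable and discrete.
\end{lemma}

\begin{proof}
Take any presentation $G/N$ and an open subgroup $\R^n\oplus K$ of $N$ with
$K$ compact. Since $K$ is closed in both $N$ and $G$, we have
$G/N\cong(G/K)/(N/K)$. We may therefore assume that $\R^n$ is open in $N$. We
argue by induction on $n$, the case $n=0$ being the conclusion.

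If $n>0$, choose a character $\chi$ of $G$ that does not vanish on $\R^n$. On
$\R^n$ it has the form $x\mapsto\lambda(x)+\Z$ for a nonzero linear
functional $\lambda$, so $\chi(N)=\T$. Put $G'=\Ker(\chi)$ and
$N'=\Ker(\chi|_N)$. The snake lemma in $\LH(\A)$, applied to the exact
sequences
\[
0\to N'\to N\to\T\to0\qquad\text{and}\qquad 0\to G'\to G\to\T\to0,
\]
gives $G'/N'\cong G/N$. Now $\lambda^{-1}(\Z)$ is open in $N'$, and hence so
is $\Ker(\lambda)\cong\R^{n-1}$. The inductive hypothesis applies.
\end{proof}

\subsection{Morphisms}

When $N$ is discrete, the quotient map $G\to G/N$ behaves like a covering
map.

\begin{lemma}\label{Lemma:lift}
Let $q:G\to G/N$ be the quotient map in $\LH(\A)$, where $N$ is discrete. Let
$i:H\to B$ and $u:H\to G$ be homomorphisms in $\A$, and suppose that $qu=fi$
for some morphism $f:B\to G/N$.
\begin{enumerate}
\item If $B=\R$, then there is a homomorphism $\gamma:\R\to G$ such that
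$\gamma(i(h))-u(h)\in N$ for all $h\in H$.
\item If $\A\subseteq\TD$ and $i$ is the inclusion of a closed subgroup, then
there are an open subgroup $V$ of $B$ and a homomorphism $\varphi:V\to G$
that agrees with $u$ on $V\cap H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the pullback of $f$ and $q$, with projections $\pi:E\to B$ and
$\rho:E\to G$. It is a subobject of $B\oplus G$, so we may take it in $\A$.
The morphism $\pi$ is epic in $\LH(\A)$, and $\rho$ identifies its kernel
with $N$. By Proposition \ref{Proposition:heart}(2), $\pi$ is a surjective,
hence open, homomorphism with discrete kernel, and
$\rho(\Ker(\pi))=N$. The universal property of $E$ gives $w:H\to E$ with
$\pi w=i$ and $\rho w=u$.

Choose a symmetric open zero neighborhood $W$ of $E$ such that $W+W+W$ meets
$\Ker(\pi)$ only in $0$. Then $\pi|_W$ has a continuous inverse
$\sigma:\pi(W)\to W$, and $\sigma(a+b)=\sigma(a)+\sigma(b)$ whenever $a$,
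$b$, and $a+b$ lie in the open set $\pi(W)$.

(1) For $t\in\R$, the element $s(t)=n\sigma(t/n)$ is the same for all large
integers $n$. This defines a homomorphism $s:\R\to E$ with $\pi s=1_{\R}$.
Since $si-w$ takes values in $\Ker(\pi)$, we can set $\gamma=\rho s$.

(2) Choose an open subgroup $V$ of $B$ with $V\subseteq\pi(W)$ and
$V\cap H\subseteq w^{-1}(W)$. For $h\in V\cap H$ we have $w(h)\in W$ and
$\pi(w(h))=h$, so $\sigma(h)=w(h)$. We can set $\varphi=\rho\sigma|_V$.
\end{proof}

\section{Injective objects}
\label{Section:injectives}

In this section we apply the two preceding lemmas to each of the eight
categories.

\subsection{The classification}

The following is \cite[Theorem 6.1]{Lupini}. Its last item is stated for all
objects of the left heart, as in \cite[Section 6.5]{Lupini}.

\begin{theorem}\label{Theorem:main}
The following assertions hold.
\begin{enumerate}
\item Every injective object of $\LH(\A)$ is zero when $\A$ is one of $\LC$,
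$\CG$, $\FLC$, $\Lie$, $\TD$, $\Tor$, and $\LC(p)$.
\item The injective objects of $\TD$, and those of $\Tor$, are exactly the
countable divisible groups in the respective category.
\item The injective objects of $\TorF$ are exactly the groups $D\oplus Z$,
where $D\in\TorF$ is countable and divisible and $Z$ is a finite direct sum
of groups $\Q_p$.
\item The injective objects of $\LH(\TorF)$ are exactly the finite direct
sums of groups $\Z(p^{\infty})$ and $\Q_p$.
\end{enumerate}
In \emph{(3)} and \emph{(4)}, the prime may vary from summand to summand.
\end{theorem}

Item (1) follows from Theorems \ref{Theorem:real} and \ref{Theorem:hearts},
items (2) and (3) from Theorem \ref{Theorem:groups}, and item (4) from
Theorem \ref{Theorem:hearts}.

\subsection{Injectives in hearts containing the real line}

Fix an irrational real number $\alpha$, and give $H_{\alpha}=\Z+\alpha\Z$ the
discrete topology. If $\A$ contains $\R$, then it contains
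$H_{\alpha}\cong\Z^2$, and the inclusion $H_{\alpha}\to\R$ is monic in
$\LH(\A)$.

\begin{theorem}\label{Theorem:real}
Suppose that $\A$ contains $\R$ and that $X\in\LH(\A)$. If every morphism
$H_{\alpha}\to X$ extends to $\R$, then $X=0$. In particular, $\LH(\A)$ has
no nonzero injective object.
\end{theorem}

\begin{proof}
By Lemma \ref{Lemma:presentation}, write $X=G/N$ with $N$ countable and
discrete. For $g\in G$, apply Lemma \ref{Lemma:lift}(1) to the homomorphism
$u(m+n\alpha)=ng$. We obtain a homomorphism $\gamma_g:\R\to G$ such that
\begin{equation}\label{Equation:gamma}
\gamma_g(1)\in N\qquad\text{and}\qquad g\in\gamma_g(\alpha)+N.
\end{equation}

Let $\chi$ be a character of $G$, and write $\chi(\gamma_g(t))=a_gt+\Z$ with
$a_g\in\R$. By the first half of \eqref{Equation:gamma},
$a_g+\Z\in\chi(N)$. Hence $a_g$ takes only countably many values as $g$
varies. By the second half, $\chi(g)\in(a_g\alpha+\Z)+\chi(N)$. Therefore
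$\chi(G)$ is countable. A nonzero homomorphism $\R\to\T$ is onto, so
$\chi\gamma_g=0$ for every $g$.

Since characters separate points, $\gamma_g=0$ for every $g$. Now
\eqref{Equation:gamma} gives $G=N$, and so $X=0$.
\end{proof}

\begin{remark}
The hypothesis of Theorem \ref{Theorem:real} holds whenever
$\Ext^1(\R/H_{\alpha},X)=0$. The corresponding theorem in
\cite[Section 6.3]{Lupini} assumes in addition that $\Ext^1(\T,X)=0$. That
assumption can therefore be dropped.
\end{remark}

\subsection{Injectives among totally disconnected groups}

For the rest of the paper, $\A$ is one of $\TD$, $\Tor$, $\LC(p)$, and
$\TorF$. The next proposition applies both to the injectives of $\A$ and to
those of $\LH(\A)$.

\begin{proposition}\label{Proposition:compact}
Let $X\in\LH(\A)$. Suppose that, for every compact $B\in\A$ and every closed
subgroup $U$ of $B$, each morphism $U\to X$ extends to $B$.
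\begin{enumerate}
\item If $\A\neq\TorF$, then $X$ is isomorphic to a discrete group in $\A$.
\item If $\A=\TorF$, then $X\cong D\oplus Z$, where $D\in\A$ is discrete and
$Z$ is a finite direct sum of groups $\Z_p$ and $\Q_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $X=G/N$ with $N$ discrete, and fix a compact open subgroup $U$ of $G$.
Suppose that $U$ is embedded in a compact group $B\in\A$. Apply Lemma
\ref{Lemma:lift}(2) to the inclusion $u:U\to G$, and then replace $V$ with
$\varphi^{-1}(U)$. This gives an open subgroup $V$ of $B$ and a homomorphism
\begin{equation}\label{Equation:retraction}
\varphi:V\to U\qquad\text{with}\qquad\varphi(x)=x\text{ for all }x\in V\cap U.
\end{equation}
It remains to choose $B$.

(1) Let $U=U_0\supseteq U_1\supseteq\cdots$ be open subgroups with trivial
intersection, and put $m_n=[U:U_n]$. Then $m_n$ divides $m_{n+1}$, and
$m_nU\subseteq U_n$. Decompose $U/U_n$ into cyclic groups and replace each
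summand $\Z/d$ with $\Z/dm_n$. This produces a finite group $C_n$ with
$m_nC_n=U/U_n$, which is a $p$-group when $\A=\LC(p)$. Thus
$B=\prod_{n\geq1}C_n$ belongs to $\A$, and $x\mapsto(x+U_n)_{n\geq1}$ embeds
$U$ in $B$. Take $V$ and $\varphi$ as in \eqref{Equation:retraction}.

Let $n$ be so large that $V$ contains $\prod_{k\geq n}C_k$, and let
$x\in U_{n-1}$. The $k$-th coordinate of $x$ is zero for $k<n$, and it lies
in $m_kC_k\subseteq m_nC_k$ for $k\geq n$. Hence $x=m_ny$ for some $y\in V$,
and
\[
x=\varphi(x)=m_n\varphi(y)\in m_nU\subseteq U_n.
\]
So $U_{n-1}=U_n$ for all large $n$, and these open subgroups must be zero.
Therefore $G$ is discrete, and $X$ is an ordinary quotient of $G$.

(2) We have $U=\prod_pU_p$, and each $U_p$, being compact, is a finite direct
sum of groups $\Z/p^k$ and $\Z_p$. Replacing these with $\Z/p^{k+1}$ and
$p^{-1}\Z_p$ gives a group $B_p$ of the same form with $pB_p=U_p$. Then
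$B=\prod_pB_p$ belongs to $\A$ and contains $U$. Take $V$ and $\varphi$ as in
\eqref{Equation:retraction}. For all but finitely many $p$ we have
$B_p\subseteq V$, and so
\[
U_p=\varphi(U_p)=p\,\varphi(B_p)\subseteq pU_p.
\]
This forces $U_p=0$. After shrinking $U$, we may therefore assume that it is
a finite direct sum of groups $\Z_p$, and in particular torsion-free.

The discrete topological torsion group $N$ is torsion, so $N\cap U=0$. Thus
$N$ is discrete in the topology of $G$, and hence closed. It follows that $X$
is a group in $\A$ with a compact open subgroup isomorphic to $U$. By the
restricted product decomposition, $X$ is the direct sum of a discrete group
and the finitely many $X_p$ with $U_p\neq0$. Each of these is a finite direct
sum of discrete groups and copies of $\Z_p$ and $\Q_p$.
\end{proof}

\begin{lemma}\label{Lemma:Qp}
The groups $\Z(p^{\infty})$ and $\Q_p$ are injective in $\LH(\TorF)$, and
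hence in $\TorF$.
\end{lemma}

\begin{proof}
Let $J$ be either group. We verify the criterion of Lemma
\ref{Lemma:criterion}. Let $i:H\to B$ and $f:H\to J$ be homomorphisms in
$\TorF$, with $i$ injective. As a divisible module over the principal ideal
domain $\Z_p$, $J$ is an injective abstract module. So there is an abstract
$\Z_p$-linear map $g:B_p\to J$ with $gi=f$ on $H_p$. It is continuous,
because $B_p$ has an open submodule $\Z_p^r$ and a linear map from $\Z_p^r$
to a topological module is continuous. Compose $g$ with the projection
$B\to B_p$. Then $gi$ and $f$ agree on $H_p$ and vanish on the other
components of $H$. The components generate a dense subgroup, so $gi=f$.
\end{proof}

\begin{theorem}\label{Theorem:groups}
For $X\in\A$, the following assertions are equivalent:
\begin{enumerate}
\item $X$ is injective in $\A$;
\item $X\cong D\oplus Z$, where $D\in\A$ is countable and divisible, $Z$ is a
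finite direct sum of groups $\Q_p$, and $Z=0$ unless $\A=\TorF$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) Write $X\cong D\oplus Z$ as in Proposition
\ref{Proposition:compact}, with $Z=0$ unless $\A=\TorF$. Every summand is
injective in $\A$. Since $\Z_p$ is not a retract of the divisible group
$\Q_p$, it does not occur in $Z$.

Let $x\in D$ and let $\ell$ be a prime. There is a discrete cyclic group
$C\in\A$ with $\ell C\cong\langle x\rangle$: take $C=\Z/\ell m$ if $x$ has
finite order $m$ divisible by $\ell$, and $C=\langle x\rangle$ otherwise.
Extending the map $\ell C\cong\langle x\rangle\subseteq D$ to $C$ shows that
$x\in\ell D$. Thus $D$ is divisible.

(2)$\Rightarrow$(1) By Lemma \ref{Lemma:Qp}, only $D$ needs to be considered.
Let $H$ be a closed subgroup of $B\in\A$, and let $f:H\to D$ be a
homomorphism. Its kernel is open in $H$, so it contains $V\cap H$ for some
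open subgroup $V$ of $B$. Then $f$ factors through the subgroup $(H+V)/V$ of
the discrete group $B/V$. Since $D$ is divisible, the induced map extends to
$B/V$.
\end{proof}

\subsection{Injectives in the hearts of totally disconnected groups}

We finish by testing the groups of Theorem \ref{Theorem:groups} against
injective homomorphisms whose image is not closed.

\begin{theorem}\label{Theorem:hearts}
For $X\in\LH(\A)$, the following assertions are equivalent:
\begin{enumerate}
\item $X$ is injective in $\LH(\A)$;
\item $X=0$, or $\A=\TorF$ and $X$ is isomorphic to a finite direct sum of
groups $\Z(p^{\infty})$ and $\Q_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1) This follows from Lemma \ref{Lemma:Qp}.

(1)$\Rightarrow$(2) By Proposition \ref{Proposition:compact}, we may take $X$
in $\A$. It is injective in $\A$ by Lemma \ref{Lemma:criterion}, so
$X\cong D\oplus Z$ as in Theorem \ref{Theorem:groups}. The discrete summand
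$D$ is injective in $\LH(\A)$.

We claim that $D$ contains no infinite sequence $(x_n)$ of elements of prime
orders $p_n$ such that $\A$ contains both the discrete group
$\bigoplus_n\Z/p_n$ and the compact group $\prod_n\Z/p_n$. Otherwise, the
homomorphism $\bigoplus_n\Z/p_n\to D$ that sends the $n$-th generator $e_n$
to $x_n$ would extend continuously to the product. This is impossible, since
$e_n\to0$ in the product while the $x_n$ are nonzero elements of a discrete
group.

If $\A=\TorF$, apply the claim with distinct primes. It shows that $D$ has
only finitely many nonzero $p$-components. Each is discrete, divisible, and
of finite ranks, and so is a finite direct sum of copies of
$\Z(p^{\infty})$.

In the other three cases $Z=0$, and the claim applied to constant sequences
shows that $D$ is torsion-free. On the other hand, $D$ is torsion. For $\Tor$
and $\LC(p)$ this holds because $D$ is a discrete topological torsion group.
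For $\TD$, every homomorphism $\Z\to D$ extends to the compact group of
$2$-adic integers, and so has finite image. Hence $D=0$.
\end{proof}

This completes the proof of Theorem \ref{Theorem:main}.

\end{document}
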